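\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\NS}{\mathcal{NS}}
\newcommand{\NA}{\mathcal{NA}}
\newcommand{\NH}{\mathcal{NH}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calY{\mathcal{Y}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
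\newtheorem{claim}{Claim}

\title{The structured Gerstenhaber problem over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ be a non-degenerate symmetric, alternating or Hermitian form on a finite-dimensional vector space over an arbitrary field. We classify the linear spaces of nilpotent $b$-symmetric, $b$-alternating or $b$-Hermitian endomorphisms whose dimension is as large as possible. If the characteristic is not $2$, or if $b$ is alternating or Hermitian, each of them is the space attached to a maximal flag of totally singular subspaces. This proves three conjectures of de Seguins Pazzis, with no restriction on the cardinality of the field. For the remaining symmetric forms in characteristic $2$, other spaces can occur, and we list them all.
\end{abstract}

\section{Introduction}

\subsection{The problem}

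Throughout, $V$ is a vector space of finite dimension $n$ over a field $\F$, and $b$ is a non-degenerate form on $V$. Either $b$ is bilinear, symmetric or alternating, and we put $\K:=\F$; or $b$ is Hermitian (and right-linear) for a non-identity involution $\alpha\mapsto\alpha^\star$ with fixed field $\K$. We put $\delta:=[\F:\K]$. A subspace $F$ of $V$ is \textbf{totally singular} if $F\subset F^\bot$. The greatest dimension of such a subspace is the \textbf{Witt index} $\nu$ of $b$.

To $u\in\End(V)$ we attach the form $B_u:(x,y)\mapsto b(x,uy)$. If $b$ is bilinear, $\calS_b$ and $\calA_b$ are the spaces of all $u$ for which $B_u$ is symmetric and alternating, respectively. If $b$ is Hermitian, $\calH_b$ is the space of all $u$ for which $B_u$ is Hermitian. The letter $\calG$ stands for any one of these three spaces. Spaces of operators are always $\K$-linear and their dimensions are taken over $\K$, whereas subspaces of $V$ are taken over $\F$.

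A subspace of $\calG$ is \textbf{nilpotent} if it consists of nilpotent operators, and \textbf{optimal} if its dimension is the greatest among the nilpotent subspaces of $\calG$. The \emph{structured Gerstenhaber problem} of de Seguins Pazzis \cite{I} has two parts:
\begin{itemize}
\item to compute the dimension of the optimal subspaces of $\calG$;
\item to describe these subspaces.
\end{itemize}
It is modelled on the theorem of Gerstenhaber \cite{G} and Serezhkin \cite{S} on nilpotent subspaces of $\End(V)$. The first part was settled in \cite{I,III}. Here we settle the second part in every case. The problem for degenerate bilinear forms is thereby solved too, by the reduction in section 1.1 of \cite{I}.

\subsection{Examples: the standard spaces}

By a \textbf{maximal $b$-singular flag} we mean a chain $\calF=(F_0,\dots,F_\nu)$ of totally singular subspaces with $\dim F_i=i$. The nilpotent elements of $\calG$ that stabilize every $F_i$ form a linear subspace, which we call \textbf{standard}. According to $\calG$, it is denoted by $\NS_{b,\calF}$, $\NA_{b,\calF}$ or $\NH_{b,\calF}$. By propositions 1.6 and 7.4 of \cite{I}, the respective dimensions are
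$$\nu(n-\nu),\qquad \nu(n-\nu-1),\qquad \nu(2n-2\nu-1).$$

\subsection{Main results: the tame case}

We say that $\calG$ is \textbf{tame} in each of the following situations:
\begin{itemize}
\item the characteristic of $\F$ is not $2$;
\item $b$ is Hermitian;
\item $b$ is alternating and $\calG=\calA_b$.
\end{itemize}

\begin{theo}\label{tame}
If $\calG$ is tame, its optimal subspaces are exactly the standard ones.
\end{theo}

Let us compare this with earlier work. Over the complex numbers, dimension bounds were found by Meshulam and Radwan \cite{MR}, and the optimal spaces of symmetric matrices by Kokol Bukov\v{s}ek and Omladi\v{c} \cite{BO}. Draisma, Kraft and Kuttler \cite{DKK} treated reductive Lie algebras over algebraically closed fields. Over general fields the situation was as follows.
\begin{itemize}
\item In characteristic not $2$, Theorem \ref{tame} is proved in \cite{I} for $\calS_b$ with $b$ symmetric, and for $\calA_b$ with $b$ alternating (theorems 1.8 and 1.9 there).
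\item Still in characteristic not $2$, the case of $\calS_b$ with $b$ alternating and that of $\calA_b$ with $b$ symmetric are Conjectures 1 and 2 of \cite{I}. They are proved in \cite{II} under the respective assumptions $|\F|\geq n$ and $|\F|\geq\min(n,2\nu+1)$.
\item In characteristic $2$, the case of $\calA_b$ with $b$ alternating is also conjectured in \cite{I}. For $|\F|>n-2$, it falls within the scope of the recent classification \cite{symp} of the large subspaces of $\calA_b$ with trivial spectrum.
\item The Hermitian case is theorem 7.5 of \cite{I} when $|\F|>4$.
\end{itemize}
Thus, over any given finite field, these results cover the three conjectures only for a bounded Witt index. Theorem \ref{tame} proves them in full, and it includes Hermitian forms over the field with four elements.

\subsection{Main results: characteristic $2$}\label{mainchar2}

Assume now that $\F$ has characteristic $2$ and that $b$ is bilinear. Then $b$ is symmetric, and $V_0:=\{x\in V: b(x,x)=0\}$ is a subspace. Put
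$$S:=V_0\cap V_0^\bot,\qquad s:=\dim S,\qquad p:=n-2\nu.$$
On $V_0$ the form $b$ is alternating with radical $S$, so $\dim V_0=2\nu-s$. Fix a complement $W$ of $S$ in $V_0^\bot$. It has dimension $p$ and contains no non-zero isotropic vector. With $U:=W^\bot$, we therefore have
$$V=U\oplus W,\qquad \dim U=2\nu,\qquad V_0\subset U.$$
Extend a basis of $V_0$ to a basis of $U$, and replace the diagonal of the corresponding Gram matrix of $b$ with zeros. This defines an alternating form $\sigma$ on $U$ that agrees with $b$ on $V_0\times U$. It is non-degenerate. Indeed, a vector of its radical is $b$-orthogonal to a $\nu$-dimensional totally singular subspace of $V_0$, so it lies in that subspace, and then it is $b$-orthogonal to all of $U$.

For $v\in\calS_\sigma$ and $f$ in the space $\calL(W,U)$ of linear maps from $W$ to $U$, define $[v,f]\in\calS_b$ by
$$B_{[v,f]}(x+w,x'+w')=\sigma(x,vx')+\sigma(x,fw')+\sigma(x',fw)$$
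for $x,x'\in U$ and $w,w'\in W$. The map $(v,f)\mapsto[v,f]$ is linear and injective, and $[v,f]\in\calA_b$ if and only if $v\in\calA_\sigma$. We write $[\calW,\calY]$ for the image of $\calW\times\calY$. Finally, for a maximal $\sigma$-singular flag $\calF$ of $U$ and $0\leq k\leq\nu$, put
$$\calM_{\calF,k}:=\NA_{\sigma,\calF}+\Vect\{\sigma(x,-)\,x\mid x\in F_k\}.$$
This subspace of $\NS_{\sigma,\calF}$ has dimension $\nu(\nu-1)+k$.

\begin{theo}\label{wild}
Let $\F$ have characteristic $2$, and let $b$ be bilinear with $\nu\geq1$. Below, $\calF$ ranges over the maximal $\sigma$-singular flags of $U$, $k$ ranges over $\{0,\dots,\nu\}$, and orthogonal complements are taken in $(U,\sigma)$.

The optimal subspaces of $\calS_b$ are exactly:
\begin{enumerate}[(a)]
\item if $p\neq1$, the standard ones;
\item if $p=1$, the spaces $[\calM_{\calF,k},\calL(W,F_k^\bot)]$ with $S\subset F_k$.
\end{enumerate}
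The optimal subspaces of $\calA_b$ are exactly:
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item if $p=0$, the spaces $[\NA_{\sigma,\calF},\{0\}]$ such that $S\subset F_k+\F y$ for some $k$ and some $y\in F_k^\bot$;
\item if $p=1$, the spaces $[\NA_{\sigma,\calF},\calL(W,S^\bot)]$ with $F_s=S$;
\item if $p=2$, the spaces $[\NA_{\sigma,\calF},\{f: fw_1\in F_k,\ fw_2\in F_k^\bot\}]$, where $(w_1,w_2)$ is a basis of $W$ and $S\subset F_k$;
\item if $p\geq3$, the standard ones.
\end{enumerate}
\end{theo}

\begin{cor}\label{when}
In the situation of Theorem \ref{wild}, $\calS_b$ has a non-standard optimal subspace if and only if $p=1$ and $s<\nu$. The space $\calA_b$ has one if and only if either $p\in\{1,2\}$ and $s<\nu$, or $p=0$ and $0<s<\nu$.
\end{cor}

The dimensions of these spaces are the main result of \cite{III}, where their classification is left for future work. Our proof recovers these dimensions. Spaces of type (d) were constructed in \cite{III}, starting from an example of R.~Quinlan.

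\subsection{Strategy, and structure of the article}

Over a small field, the nilpotency of a space need not survive an extension of scalars, so the geometric methods of \cite{DKK,II} are unavailable. Instead, we show that an optimal space selects a line in every totally singular plane, and we compare these selections. As in the theory of buildings, the real work takes place in rank at most $2$.

Section \ref{prelim} contains the dimension count. It rests on the trace orthogonality method of Mathes, Omladi\v{c} and Radjavi \cite{MOR}, in the form used in section 4 of \cite{I}. The selected lines are introduced in Section \ref{flags}. Theorem \ref{tame} is proved in Section \ref{small} for $\nu\leq2$, and in Section \ref{large} for $\nu\geq3$. In Section \ref{char2}, we deduce Theorem \ref{wild} from Theorem \ref{tame} applied to $\calA_\sigma$.

\section{Preliminary results}\label{prelim}

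\subsection{Known results}

The following facts hold in every characteristic (lemmas 1.4, 1.5, 2.4 and 7.1--7.3 of \cite{I}), and will be used freely. Every $u\in\calG$ has adjoint $\pm u$. Hence $\Ker u=(\im u)^\bot$, and if $u$ stabilizes $F$ then it stabilizes $F^\bot$. Every nilpotent element of $\calG$ belongs to a standard space, and it is zero if $\nu=0$.

We also need Gerstenhaber's theorem for $\K$-linear spaces.

\begin{theo}[See \cite{skew}, theorem 2]\label{gerst}
Let $E$ be a $k$-dimensional vector space over $\F$. A nilpotent $\K$-linear subspace of $\End(E)$ has dimension at most $\delta\binom k2$. In case of equality, it is the space of all nilpotent endomorphisms that stabilize a complete flag of $E$, which is unique.
\end{theo}

For $x,y\in V$, put
$$x\otimes y:=b(y,-)\,x+b(x,-)\,y,\qquad x\wedge y:=b(y,-)\,x-b(x,-)\,y,$$
and $x^{[2]}:=b(x,-)\,x$. Then $\tr(u\,x^{[2]})=b(x,ux)$. If $b$ is bilinear, we have $\tr(u(x\otimes y))=2b(y,ux)$ for $u\in\calS_b$, and $\tr(u(x\wedge y))=2b(y,ux)$ for $u\in\calA_b$.

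\subsection{The dimension count}

From here to the end of Section \ref{large}, $\calG$ is tame.

Let $F$ be a totally singular subspace of dimension $k$. The form induced on $F^\bot/F$ has Witt index $\nu-k$, and we denote by $\calG^F$ the space of the same type as $\calG$ for that form. Put
$$\calP_F:=\{u\in\calG: uF\subset F\},\qquad \calR_F:=\{u\in\calG: uF=\{0\},\ uF^\bot\subset F\}.$$
Write $V=F\oplus G\oplus F'$, with $F'$ totally singular and $G=(F\oplus F')^\bot$. Then $u\in\calP_F$ means that $B_u$ vanishes on $F\times(F\oplus G)$. Likewise, $u\in\calR_F$ means that the only possibly non-zero blocks of $B_u$ are $F'\times F'$, $F'\times G$ and $G\times F'$. Consequently
$$\dim\calP_F+\dim\calR_F=\dim\calG,$$
and the natural map $\calP_F\to\End(F)\times\calG^F$ is surjective with kernel $\calR_F$.

If $F=\F x$ has dimension $1$, then $\calR_F=x\wedge F^\bot$ for $\calG=\calA_b$, and $\calR_F=x\otimes F^\bot$ otherwise. We denote its dimension by $M$. It equals $n-1$ for $\calS_b$, $n-2$ for $\calA_b$, and $2n-3$ for $\calH_b$. The corresponding number for $F^\bot/F$ is
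$$M':=M-2\delta.$$

\begin{lemma}\label{pairing}
There is a non-degenerate symmetric $\K$-bilinear form $\tau$ on $\calG$ for which $\calR_F$ is the orthogonal complement of $\calP_F$ and every nilpotent subspace is totally singular. Unless $b$ is alternating in characteristic $2$, we can and shall take $\tau(u,v)=\tr(uv)$.
\end{lemma}

\begin{proof}
If $u$, $v$ and $u+v$ are nilpotent, polarizing the coefficient of $t^{n-2}$ in the characteristic polynomial gives $\tr(uv)=0$. For bilinear $b$ in characteristic not $2$, the trace form is non-degenerate on $\calG$ because $\End(V)=\calS_b\oplus\calA_b$ is an orthogonal sum. For Hermitian $b$, it is $\K$-valued and non-degenerate on $\calG$ because $\End(V)=\calH_b\otimes_\K\F$. It vanishes on $\calP_F\times\calR_F$, and the dimensions show that these two spaces are orthogonal complements.

Now let $b$ be alternating in characteristic $2$, so that $\calG=\calA_b$. Take a basis $(e_{\pm1},\dots,e_{\pm\nu})$ in which $b(e_i,e_j)$ is $1$ if $i=-j$ and $0$ otherwise, and $F=\Vect(e_1,\dots,e_k)$. Put $u_{i,j}:=B_u(e_i,e_j)$ and
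$$\tau(u,v):=\sum_{\{i,j\}}u_{i,j}\,v_{-i,-j},$$
the sum being over unordered pairs of distinct indices. This form is non-degenerate, and the block descriptions above show that $\calR_F$ is the orthogonal complement of $\calP_F$. The square of the Pfaffian of $tb+B_u$ is the characteristic polynomial of $u$. In this Pfaffian, the coefficients of $t^{\nu-1}$ and $t^{\nu-2}$ are
$$\pi_1(u)=\sum_{i>0}u_{i,-i},\qquad
\pi_2(u)=\sum_{0<i<j}(u_{i,-i}u_{j,-j}+u_{i,j}u_{-i,-j}+u_{i,-j}u_{-i,j}),$$
so both vanish if $u$ is nilpotent. We conclude by the identity
$$\pi_2(u+v)+\pi_2(u)+\pi_2(v)=\pi_1(u)\pi_1(v)+\tau(u,v).$$
\end{proof}

For a subspace $\calV$ of $\calG$, we denote by $\calV_F$ and $\calV^F$ the images of $\calV\cap\calP_F$ in $\End(F)$ and in $\calG^F$, respectively.

\begin{prop}\label{count}
The standard spaces are optimal. Moreover, if $\calV$ is optimal and $F$ is totally singular of dimension $k$, then:
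\begin{enumerate}[(a)]
\item $\dim\calV_F=\delta\binom k2$, the space $\calV^F$ is optimal, and $\calV\cap\calP_F$ maps onto $\calV_F\times\calV^F$;
\item every element of $\calR_F$ that is $\tau$-orthogonal to $\calV$ belongs to $\calV$;
\item $\dim(\calV\cap\calR_F)+\dim\bigl(\calV/(\calV\cap\calP_F)\bigr)=\dim\calR_F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\calV$ be nilpotent. By Lemma \ref{pairing}, the elements of $\calR_F$ that are orthogonal to $\calV$ form a space of dimension $\dim\calR_F-\dim(\calV/(\calV\cap\calP_F))$, and this space includes $\calV\cap\calR_F$. Also, $(\calV\cap\calP_F)/(\calV\cap\calR_F)$ embeds in $\calV_F\times\calV^F$. Hence
\begin{equation}\label{ineq}
\dim\calV\leq\dim\calR_F+\dim\calV_F+\dim\calV^F.
\end{equation}
Let $d$ and $d^F$ be the dimensions of the standard subspaces of $\calG$ and $\calG^F$. Using a flag through $F$, we find $d=\dim\calR_F+\delta\binom k2+d^F$. For $k=\nu$ we have $\calV^F=\{0\}$, so \eqref{ineq} and Theorem \ref{gerst} give $\dim\calV\leq d$. For arbitrary $F$, this bound applies to $\calG^F$ and gives $\dim\calV^F\leq d^F$. Thus, if $\dim\calV=d$, every inequality we have used is an equality, which yields (a), (b) and (c).
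\end{proof}

\subsection{Perturbations of small rank}

\begin{lemma}\label{perturb}
Let $\calV$ be a nilpotent subspace of $\calG$, let $u\in\calV$, let $x$ be isotropic, and let $y\in\{x\}^\bot$.
\begin{enumerate}[(a)]
\item If $\alpha x^{[2]}\in\calV$ for some $\alpha\neq0$, then $\Vect(u^jx)_{j\geq0}$ is totally singular.
\item If $b$ is alternating, $\calG=\calS_b$ and $x\otimes y\in\calV$, then $b(x,ux)\,b(y,uy)=0$.
\item If $b$ is symmetric in characteristic not $2$, $\calG=\calA_b$ and $x\wedge y\in\calV$, then $b(ux,ux)\,b(y,y)=0$. If moreover $b(ux,ux)=0$, then
$$b(y,u^2x)^2=b(u^2x,u^2x)\,b(y,y).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R:=(\id-tu)^{-1}$ and $\langle z,z'\rangle:=\sum_{j\geq0}b(z,u^jz')\,t^j\in\F[t]$. For all $v\in\calV$, the nilpotency of $u$ and $u+v$ gives $\det(\id-tRv)=1$. For $v=\alpha x^{[2]}$ this reads $1-\alpha t\langle x,x\rangle=1$, which proves (a).

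In (b) and (c) the characteristic is not $2$. Let $v$ be the given tensor. Then $\det(\id-\lambda tRv)$ is a polynomial of degree at most $2$ in $\lambda$, whose coefficient on $\lambda^2$ is $\pm t^2(\langle x,y\rangle\langle y,x\rangle-\langle x,x\rangle\langle y,y\rangle)$. Since $|\F|\geq3$,
$$\langle x,x\rangle\langle y,y\rangle=\langle x,y\rangle\langle y,x\rangle.$$
As $\tr(uv)=0$, we have $b(y,ux)=b(x,uy)=0$. So the right-hand side equals $b(x,u^2y)\,b(y,u^2x)\,t^4$ modulo $t^5$. Comparing the coefficients on $t^2$ gives (b) and the first part of (c). In case (c),
$$\langle x,x\rangle=-b(ux,ux)\,t^2+b(u^2x,u^2x)\,t^4+\cdots,$$
and the coefficients on $t^4$ give the second part.
\end{proof}

\section{The flags attached to an optimal space}\label{flags}

In Sections \ref{flags} to \ref{large}, $\calV$ is an optimal subspace of $\calG$. The words \textbf{line} and \textbf{plane} are reserved there for \emph{totally singular} subspaces of dimension $1$ and $2$. Our goal is the following result.

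\begin{prop}\label{key}
If $\nu\geq1$, then $\calV$ annihilates a line.
\end{prop}

Theorem \ref{tame} follows by induction on $\nu$. Indeed, if $\calV$ annihilates the line $X$, then $\calV^X$ is optimal and hence standard. Lifting its flag, we see that $\calV$ is included in a standard space, and the two dimensions are equal.

Proposition \ref{key} is itself proved by induction on $\nu$. Thus, when $\nu\geq2$, we may assume that $\calV^X$ annihilates a line of $X^\bot/X$ for every line $X$.

\subsection{The head of a plane}

Let $F$ be totally singular. By Proposition \ref{count} and Theorem \ref{gerst}, $\calV_F$ is the space of all nilpotent endomorphisms that stabilize a unique complete flag $\Phi(F)$ of $F$. For a plane $P$, we call the line in $\Phi(P)$ the \textbf{head} of $P$. Note that if $\calV$ stabilizes a plane, then it annihilates its head. In a quotient $X^\bot/X$, these notions refer to the optimal space $\calV^X$.

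\begin{lemma}\label{compat}
Let $F$ be totally singular.
\begin{enumerate}[(a)]
\item For a subspace $E\subset F$, the flag $\Phi(E)$ consists of the intersections of $E$ with the members of $\Phi(F)$.
\item For a line $X\subset F$, the flag $\Phi(F/X)$ consists of the images of the members of $\Phi(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis of $F$ that is adapted to $\Phi(F)$ and contains a basis of $E$. A nilpotent endomorphism of $E$ that stabilizes the intersected flag extends, by zero on the other basis vectors, to an element of $\calV_F$. So it belongs to $\calV_E$, and (a) follows by comparing dimensions. For (b), take such a basis with $E=X$. Every nilpotent endomorphism of $F/X$ that stabilizes the image flag lifts to an element of $\calV_F$ that annihilates $X$, and we conclude in the same way.
\end{proof}

\subsection{The exchange formula}

For a line $X=\F x$, put $m(X):=\dim(\calV\cap\calR_X)$. By Proposition \ref{count}(c),
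$$m(X)+\dim_\K\calV x=M.$$
Hence $\calV$ annihilates $X$ if and only if $m(X)=M$. We write $m^X$ for the corresponding function attached to $\calV^X$. Its values lie between $0$ and $M'$.

\begin{lemma}[Exchange formula]\label{exchange}
Let $P$ be a plane with head $X$, and let $Y$ be another line of $P$. Then
$$m(X)+m^X(P/X)=m(Y)+m^Y(P/Y)+\delta.$$
\end{lemma}

\begin{proof}
For a line $Z\subset P$, consider the space
$$\{u\in\calV: uZ=\{0\},\ uP\subset Z,\ uP^\bot\subset P\}.$$
It is the inverse image of $\calV^Z\cap\calR_{P/Z}$ in $\calV\cap\calP_Z$, so its dimension is $m(Z)+m^Z(P/Z)$. It is also the inverse image in $\calV\cap\calP_P$ of
$$\{v\in\calV_P: vZ=\{0\},\ vP\subset Z\}\times\{0\}\subset\calV_P\times\calV^P.$$
By Proposition \ref{count}(a), its dimension is therefore $\dim(\calV\cap\calR_P)+\delta$ if $Z=X$, and $\dim(\calV\cap\calR_P)$ otherwise.
\end{proof}

The next lemma will mostly be applied to the spaces $\calV^X$.

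\begin{lemma}\label{killed}
Assume that $\calV$ annihilates a line $Z$.
\begin{enumerate}[(a)]
\item A plane that includes $Z$ has head $Z$.
\item A plane $P\not\subset Z^\bot$ has head $P\cap Z^\bot$.
\item A line $Y\not\subset Z^\bot$ satisfies $m(Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The head of $P$ is both the kernel and the range of any non-zero element of $\calV_P$. Since $\calV$ maps $V$ into $Z^\bot$, this gives (a) and (b). In (c), an element of $\calV\cap\calR_Y$ maps $Y^\bot$ into $Y\cap Z^\bot=\{0\}$, so it vanishes on $Y^\bot\oplus Z=V$.
\end{proof}

\begin{lemma}\label{maxline}
Assume that $\nu\geq2$.
\begin{enumerate}[(a)]
\item Let $X$ be a line at which $m$ is maximal, and let $P_0/X$ be a line annihilated by $\calV^X$. Then $P_0$ has head $X$.
\item If $\nu=2$ and $M'\neq\delta$, then $m$ is non-constant on the lines of each plane.
\end{enumerate}
\end{lemma}

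\begin{proof}
If the head of $P_0$ were $Y\neq X$, the exchange formula would give $m(Y)+m^Y(P_0/Y)=m(X)+M'+\delta$, whence $m(Y)>m(X)$. This proves (a).

In Witt index $1$, two distinct lines are never orthogonal. So if $\nu=2$, Lemma \ref{killed}(c) shows that each $m^X$ takes only the values $0$ and $M'$. Now (b) follows from the exchange formula.
\end{proof}

\section{Spaces with the maximal dimension: Witt index $1$ or $2$}\label{small}

Here we prove Proposition \ref{key} for $\nu\in\{1,2\}$. In view of theorems 1.8 and 7.5 of \cite{I}, recalled after Theorem \ref{tame}, we may leave out $\calS_b$ with $b$ symmetric, and $\calH_b$ with $|\F|>4$.

\begin{lemma}\label{rankone}
Let $\calG$ be $\calS_b$ or $\calH_b$. If $\calV$ contains an operator of rank $1$, then it annihilates a line.
\end{lemma}

\begin{proof}
Such an operator reads $\alpha x^{[2]}$, where $X:=\F x$ is a line. Lemma \ref{perturb}(a) gives $u^\nu x=0$ for all $u\in\calV$. We may therefore assume that $\nu=2$ and $\calV x\neq\{0\}$.

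Let $u\in\calV$ satisfy $ux\neq0$. Then $P:=\Vect(x,ux)$ is a plane that is stable under $u$. For every $v\in\calV$ with $vx=0$, we have $0=(u+v)^2x=vux$. Thus $\calV^X$ annihilates $P/X$. Since $M'>0$, Lemma \ref{killed}(c) shows that $\calV^X$ annihilates only one line, so $P$ does not depend on $u$. The operators $u$ with $ux\neq0$ span $\calV$. Hence $\calV$ stabilizes $P$ and annihilates its head.
\end{proof}

\subsection{Alternating endomorphisms for an alternating form}

If $\nu=1$, then $\calV=\{0\}$. If $\nu=2$, then $M=2$ and $M'=0$. By Lemma \ref{maxline}(b), $m$ is not identically zero, so $\calV$ contains $x\wedge y$ for a basis $(x,y)$ of some plane $P$. This operator belongs to $\calR_Z$ for every line $Z\subset P$. On the lines of $P$, the function $m$ is thus positive and non-constant, so it takes the value $2=M$.

\subsection{Symmetric endomorphisms for an alternating form}\label{sp4}

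The characteristic is not $2$ here. If $\nu=1$, then $\dim\calV=1$ and the result is clear. Let $\nu=2$, so that $n=\dim\calV=4$ and $M=3$.

Assume first that $m$ is not identically zero. Then $\calV$ contains some $x\otimes y\neq0$ with $b(x,y)=0$. By Lemma \ref{perturb}(b), $\calV$ is the union of the kernels of the linear forms $u\mapsto b(x,ux)$ and $u\mapsto b(y,uy)$, so one of them is zero. By Proposition \ref{count}(b), $\calV$ contains $x^{[2]}$ or $y^{[2]}$, and Lemma \ref{rankone} applies.

It remains to rule out $m=0$. Assume that it holds, and take $X=\F x$ and $P_0$ as in Lemma \ref{maxline}(a). Since $\dim\calV x=3$, the elements of $\calV$ that annihilate $x$ are the multiples of a single operator $u$. It induces a non-zero endomorphism of $X^\bot/X$, with kernel $P_0/X$. Moreover $uP_0=X$, because $X$ is the head of $P_0$. Hence $\Ker u=(\im u)^\bot\subset X^\bot$, and the last two facts give $\Ker u=X$.

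The symmetric form $B_u$ thus has rank $3$ and radical $X$. The space $u^{-1}(\calV x)$ has dimension at least $3$, so it contains a vector $z$ with $c:=B_u(z,z)\neq0$. Choose $v\in\calV$ with $vx=uz$, so that $B_v(-,x)=B_u(-,z)$. Choose also a $B_u$-orthogonal basis $(x,z,z_1,z_2)$ of $V$. In this basis, the first row and the first column of the Gram matrix of $B_{v+\lambda u}$ are $(0,c,0,0)$. Its determinant is therefore
$$-c^2\det\bigl(B_v(z_i,z_j)+\lambda B_u(z_i,z_j)\bigr)_{1\leq i,j\leq2},$$
a polynomial of degree exactly $2$ in $\lambda$. As $|\F|\geq3$, some $v+\lambda u$ is invertible, which is absurd.

\subsection{Alternating endomorphisms for a symmetric form}

Again the characteristic is not $2$.

Let $\nu=1$. We may assume that $\calV\neq\{0\}$. A non-zero element of $\calV$ lies in a standard space, so it reads $x\wedge y$ for a line $X=\F x$ and some $y\in X^\bot\setminus X$. Here $b(y,y)\neq0$. By Lemma \ref{perturb}(c), for all $u\in\calV$ the vector $ux\in X^\bot$ is isotropic. It therefore lies in $X$, and it is zero because $u$ is nilpotent.

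\medskip
Let $\nu=2$ and $n\neq5$. For a line $X=\F x$, put $E_X:=X\oplus\calV x\subset X^\bot$, so that $\dim E_X^\bot=m(X)+1$. By Proposition \ref{count}(b), $x\wedge y\in\calV$ for all $y\in E_X^\bot$. By Lemma \ref{perturb}(c), one of $E_X$ and $E_X^\bot$ is totally singular.

Suppose that $E_X^\bot$ is totally singular for every $X$. Then $m\leq1$. Since $M'=n-4\neq1$, Lemma \ref{maxline}(b) provides a line $X=\F x$ with $m(X)=1$. Then $E_X^\bot=\Vect(x,y)$ is a plane and $x\wedge y\in\calV$. So $m=1$ on all the lines of this plane, contradicting the same lemma.

Hence $E_X$ is totally singular for some $X=\F x$. If $\calV x=\{0\}$ we are done. Otherwise $P:=E_X$ is a plane. Let $u\in\calV$ satisfy $ux\neq0$. Then $P=\Vect(x,ux)$ and $u^2x\in P^\bot$. Suppose that $u^2x\notin P$. The non-isotropic space $P^\bot/P$ is then non-zero, and its dimension is at least $2$ because $n\neq5$. So some $y\in P^\bot\setminus P$ is orthogonal to $u^2x$. Neither $y$ nor $u^2x$ is isotropic, which contradicts the last identity in Lemma \ref{perturb}(c). Thus $u$ stabilizes $P$. Such operators span $\calV$, so $\calV$ annihilates the head of $P$.

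\medskip
Finally, let $\nu=2$ and $n=5$. We use the classical isomorphism $\mathfrak{sp}_4\simeq\mathfrak{so}_5$. Let $(E,\beta)$ be a symplectic space of dimension $4$. The exterior product, with values in $\Lambda^4E\simeq\F$, is a symmetric bilinear form on $\Lambda^2E$. On the kernel of the linear form $\beta:\Lambda^2E\to\F$, it is non-degenerate with Witt index $2$. After scaling $b$, we may identify $V$ with this kernel.

The action by derivations gives a linear map $\rho:\calS_\beta\to\calA_b$. An element of $\Ker\rho$ stabilizes every Lagrangian of $E$, so it is scalar, and hence zero. Both spaces have dimension $10$, so $\rho$ is bijective. If $v$ has eigenvalues $\pm\lambda,\pm\mu$, then $\rho(v)$ has eigenvalues $0,\pm\lambda\pm\mu$. It follows that $\rho^{-1}(\calV)$ is nilpotent, of dimension $4$. By Section \ref{sp4} it is standard, so it stabilizes a Lagrangian $L$. Then $\calV$ annihilates the line $\Lambda^2L$.

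\subsection{Hermitian endomorphisms over the field with four elements}

Here $\K=\F_2$. For $u,v\in\calV$, put $\omega(u,v):=\tr(u^2v)\in\K$. Expanding $\tr((u+v)^3)=0$ gives $\omega(u,v)=\omega(v,u)$. Hence $\omega$ is bilinear, and it is alternating because $\tr(u^3)=0$. Its additivity in the first variable means that
\begin{equation}\label{jordan}
\text{$uv+vu$ is $\tau$-orthogonal to $\calV$ for all $u,v\in\calV$.}
\end{equation}
By Lemma \ref{rankone}, it suffices to find an operator of rank $1$ in $\calV$.

If $\nu=1$, then $\dim\calV=2n-3$ is odd, so the radical of $\omega$ contains some $u\neq0$. We have $u\in\calR_X$ for some line $X$. Then $u^2$ belongs to $\calR_X$ and has rank at most $1$, and $u^2\in\calV$ by Proposition \ref{count}(b). If $u^2=0$, then $\im u$ is totally singular, and $u$ itself has rank $1$.

Let $\nu=2$, and take $X=\F x$ and $P_0=X\oplus\F e$ as in Lemma \ref{maxline}(a). Since $M'$ is odd and $\delta=2$, Lemma \ref{maxline}(b) shows that $m(X)>0$. Put
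$$L:=\{y\in X^\bot: x\otimes y\in\calV\}.$$
If $u\in\calV$ annihilates $x$, then $u(x\otimes y)+(x\otimes y)u=x\otimes uy$. By \eqref{jordan} and Proposition \ref{count}(b), $L$ is stable under all such $u$.

Choose $y\in L$ with $x\otimes y\neq0$. If $y\in X$, this operator has rank $1$. Suppose that $y\notin P_0$. The space $\calV^X=\calR_{P_0/X}$ contains an operator that maps $\overline y$ to a non-zero multiple of $\overline e$: take $\overline e^{[2]}$ if $b(e,y)\neq0$, and $\overline e\otimes\overline y$ otherwise, in which case $b(y,y)\neq0$. So we may assume that $y\in P_0\setminus X$. Choose $\alpha\in\F$ with $\alpha+\alpha^\star=1$. Since $X$ is the head of $P_0$, some $u\in\calV$ satisfies $ux=0$ and $uy=\alpha x$. Hence $\calV$ contains $x\otimes\alpha x=x^{[2]}$.

\section{Spaces with the maximal dimension: the inductive step}\label{large}

Assume that $\nu\geq3$, and take $X$ and $P_0$ as in Lemma \ref{maxline}(a). We shall prove that $m(X)=M$.

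\begin{claim}\label{c1}
Every plane $P$ that includes $X$ has head $X$.
\end{claim}

\begin{proof}
We begin with a remark. Let $F\supset X$ be totally singular of dimension $3$, let $P'/X$ be the head of $F/X$, and assume that $P'$ has head $X$. Then the line $Z$ of $\Phi(F)$ equals $X$. Indeed, otherwise Lemma \ref{compat} would show that $P'=X+Z$ and that $P'$ has head $Z$. Consequently, every plane between $X$ and $F$ has head $X$.

The claim is known for $P=P_0$. If $P\neq P_0$ and $P\bot P_0$, the remark applies to $F=P+P_0$ and $P'=P_0$, by Lemma \ref{killed}(a) for $\calV^X$.

Assume now that $P$ is not orthogonal to $P_0$. Since $X^\bot/X$ has Witt index at least $2$, it has a line $P'/X$ orthogonal to both $P/X$ and $P_0/X$. By the previous cases, $P'$ has head $X$. By Lemma \ref{killed}(b), the head of $(P+P')/X$ is $P'/X$. So the remark applies to $F=P+P'$.
\end{proof}

\begin{claim}\label{c2}
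For every line $Y\subset X^\bot$ other than $X$, the space $\calV^Y$ annihilates $\overline X:=(X+Y)/Y$.
\end{claim}

\begin{proof}
By Claim \ref{c1} and Lemma \ref{compat}(a), $X$ is the line of $\Phi(F)$ for every totally singular $F\supset X$. By Lemma \ref{compat}(b), every plane of $Y^\bot/Y$ that includes $\overline X$ has head $\overline X$. Such planes exist because $\nu\geq3$. Let $\overline Z$ be a line annihilated by $\calV^Y$. Lemma \ref{killed}(b) forces $\overline Z\bot\overline X$. If $\overline Z\neq\overline X$, then the plane $\overline X+\overline Z$ has head $\overline Z$ by Lemma \ref{killed}(a), a contradiction.
\end{proof}

\begin{claim}\label{c3}
Every plane $P\not\subset X^\bot$ has head $P\cap X^\bot$.
\end{claim}

\begin{proof}
Embed $P$ in a totally singular subspace $F$ of dimension $3$, and let $H$ be the plane of $\Phi(F)$. Choose a line $Y\subset H\cap X^\bot$. It differs from $X$ because $F\not\subset X^\bot$. By Lemma \ref{compat}(b), the head of $F/Y$ is $H/Y$. By Claim \ref{c2} and Lemma \ref{killed}(b), it is also $(F\cap X^\bot)/Y$. Hence $H=F\cap X^\bot$, and Lemma \ref{compat}(a) gives the result.
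\end{proof}

We can now conclude. Choose a line $P/X$ of $X^\bot/X$ that is not orthogonal to $P_0/X$, and write $P=X\oplus Y$. We have $m^X(P/X)=0$ by Lemma \ref{killed}(c), and $m^Y(P/Y)=M'$ by Claim \ref{c2}. By Claim \ref{c1}, the exchange formula in $P$ reads
$$m(X)=m(Y)+M'+\delta.$$
Next, choose a line $P'/Y$ of $Y^\bot/Y$ that is not orthogonal to $P/Y$. Then $m^Y(P'/Y)=0$ by Lemma \ref{killed}(c), and $P'$ has head $Y$ by Claim \ref{c3}. The exchange formula in $P'$ gives $m(Y)\geq\delta$. Therefore
$$m(X)\geq M'+2\delta=M,$$
and $\calV$ annihilates $X$. This completes the proof of Proposition \ref{key} and of Theorem \ref{tame}.

\section{The characteristic $2$ version}\label{char2}

We return to the notation of Section \ref{mainchar2}, with $\nu\geq1$. Unless otherwise stated, orthogonality and the tensors $x\wedge y$ and $x^{[2]}$ now refer to $(U,\sigma)$. We abbreviate $\NA_{\sigma,\calF}$ to $\NA_\calF$.

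Note that $\calA_\sigma$ is stable under powers, since $\sigma(x,v^{2j+\epsilon}x)=\sigma(v^jx,v^\epsilon v^jx)=0$ for $v\in\calA_\sigma$ and $\epsilon\in\{0,1\}$.

\subsection{A criterion for nilpotency}

\begin{lemma}\label{criterion}
The standard subspaces of $\calS_b$ are the spaces $[\NS_{\sigma,\calF},\calL(W,F_\nu)]$ with $S\subset F_\nu$, and likewise for $\calA_b$ with $\NA_\calF$. The nilpotent elements of $\calS_b$ are the operators $[v,f]$ such that
\begin{equation}\label{N}\tag{N}
\text{$v$ is nilpotent and $\sigma(y,v^jy')=0$ for all $j\geq0$ and $y,y'\in S+\im f$.}
\end{equation}
\end{lemma}

\begin{proof}
By dimensions, $V_0=S^\bot$. So the maximal $b$-singular flags of $V$ are the maximal $\sigma$-singular flags $\calF$ with $S\subset F_\nu$. For such a flag, the $b$-orthogonal complement of $F_i$ is $F_i^\bot\oplus W$. An operator $u\in\calS_b$ belongs to $\NS_{b,\calF}$ if and only if $uF_i\subset F_{i-1}$ for all $i\geq 1$ and $uW\subset F_\nu$. This means that $B_u$ vanishes on each $F_i\times F_{i-1}^\bot$ and on $W\times(F_\nu\oplus W)$, which proves the first statement.

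Hence $u$ is nilpotent if and only if $u=[v,f]$, where $v$ is nilpotent and stabilizes a Lagrangian that includes $S+\im f$. For nilpotent $v$, every $v$-stable totally singular subspace $T$ is included in a $v$-stable Lagrangian, as one sees in $T^\bot/T$. So the last condition means that the $v$-stable subspace generated by $S+\im f$ is totally singular, which is \eqref{N}.
\end{proof}

From now on we identify $[v,f]$ with the pair $(v,f)$.

The spaces listed in Theorem \ref{wild} are nilpotent. Indeed, in cases (b) to (e), with $k=s$ in case (d), each pair $(v,f)$ satisfies $v\in\calM_{\calF,k}$ and $S+\im f\subset F_k+\F y$ for some $y\in F_k^\bot$. The operator $v$ stabilizes $F_k$ and induces an alternating endomorphism of $F_k^\bot/F_k$, and so do its powers. This gives \eqref{N}. Each list is non-empty, as we can take $F_s=S$ and $k=s$. The dimension is $\nu(\nu+1)-s$ in case (d), and that of a standard space in all the other cases.

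It remains to prove that these dimensions are upper bounds, attained only by the listed spaces.

\subsection{Nilpotent spaces for the form $\sigma$}

The alternating endomorphisms of a symplectic space of dimension $2$ are scalar. Hence $\NA_\calF$ depends only on $F_0,\dots,F_{\nu-1}$. Moreover, it contains $x\wedge z$ whenever $x\in F_i$ and $z\in F_i^\bot$ for some $i$. We shall use this together with the formula
$$(x\wedge z)y=\sigma(z,y)\,x+\sigma(x,y)\,z.$$

\begin{lemma}\label{NA}
Let $T$ be a totally singular subspace of $U$.
\begin{enumerate}[(a)]
\item Assume that $\sigma(y,vy')=0$ for all $y,y'\in T$ and $v\in\NA_\calF$. Let $k\leq\nu-1$ be such that $T\subset F_k^\bot$, and either $k=\nu-1$ or $T\not\subset F_{k+1}^\bot$. Then the image of $T$ in $F_k^\bot/F_k$ has dimension at most $1$.
\item If $T$ is stable under $\NA_\calF$, then $T$ is a member of $\calF$, possibly after a change of $F_\nu$.
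\item For $0\leq k\leq\nu$ and $1\leq i\leq\max(\nu-1,k)$, one has
$$F_i=\{y\in U:\calM_{\calF,k}\,y\subset F_{i-1}\}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is clear if $k=\nu-1$. Otherwise take $x\in F_{k+1}$ and $y\in T$ with $\sigma(x,y)=1$. For $y'\in T\cap\{x\}^\bot$ and $z\in F_{k+1}^\bot$, we have $0=\sigma(y,(x\wedge z)y')=\sigma(z,y')$. Hence $y'\in F_{k+1}\cap\{y\}^\bot=F_k$.

(b) Let $k\leq\nu-1$ be greatest with $F_k\subset T$. We are done if $k=\nu-1$ or $T=F_k$. Otherwise take $y\in T\setminus F_k$ and $x\in F_{k+1}\setminus F_k$, so that $x\notin T$ and $y\notin F_{k+1}$. We have $(x\wedge z)y\in T$ for all $z\in F_{k+1}^\bot$. If $\sigma(x,y)=0$, a suitable $z$ gives $x\in T$, a contradiction. So $\sigma(x,y)\neq0$, and $T$ includes $F_{k+1}^\bot\cap\{y\}^\bot$. This space has dimension at least $2\nu-k-2\geq\nu$ and does not contain $y$. Then $\dim T>\nu$, which is absurd.

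(c) The inclusion $\subset$ is clear. Let $y$ belong to the right-hand side, and let $x\in F_i\setminus F_{i-1}$. If $i<\nu$, then $(x\wedge z)y\in F_{i-1}$ for all $z\in F_i^\bot$. Taking $z\notin F_i$ gives $\sigma(x,y)=0$. Then $\sigma(z,y)=0$ for all $z\in F_i^\bot$, so $y\in F_i$. If $i=\nu=k$, then $x^{[2]}y\in F_{\nu-1}$ gives $\sigma(x,y)=0$. Varying $x$, we get $y\in F_\nu$.
\end{proof}

Suppose that $\F$ is perfect. For $v\in\calS_\sigma$, there is a unique vector $a(v)\in U$ such that $\sigma(z,vz)=\sigma(a(v),z)^2$ for all $z\in U$. The map $v\mapsto a(v)$ is semilinear with respect to the square root automorphism, and its kernel is $\calA_\sigma$. Put
$$\widehat v:=v+a(v)^{[2]}\in\calA_\sigma.$$
This splitting of $v$ into an alternating operator and a vector is closely related to Kato's comparison of the symplectic and exotic nilpotent cones \cite{Kato}. The operators $v$ and $\widehat v$ have the same characteristic polynomial, because
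$$\det(\id-tv)=\det(\id-t\widehat v)\Bigl(1-\sum_{j\geq0}\sigma\bigl(a(v),\widehat v^{\,j}a(v)\bigr)t^{j+1}\Bigr)=\det(\id-t\widehat v).$$

\begin{lemma}\label{diag}
Let $\F$ be perfect, let $\calW$ be a nilpotent subspace of $\calS_\sigma$, and put $D:=a(\calW)$. Then $D$ is totally singular and $\dim\calW\leq\nu(\nu-1)+\dim D$. If equality holds, there is a flag $\calF$ such that
$$\calW=\{w+x^{[2]}\mid w\in\NA_\calF,\ x\in D\}.$$
\end{lemma}

\begin{proof}
The space $\calA_\sigma$ is spanned by the tensors $x\wedge y$, so it is trace-orthogonal to $\calS_\sigma$. For $v,v'\in\calW$, it follows that $0=\tr(vv')=\sigma(a(v),a(v'))^2$. Next, $\dim\calW=\dim(\calW\cap\calA_\sigma)+\dim D$. Theorem \ref{tame} gives the inequality, and shows that $\calW\cap\calA_\sigma=\NA_\calF$ for some $\calF$ in case of equality.

In that case, let $v\in\calW$. For $\lambda\in\F$ and $w\in\NA_\calF$, the operator $\lambda\widehat v+w=\widehat{\lambda v+w}$ is nilpotent. Since $\NA_\calF$ is optimal, $\widehat v\in\NA_\calF$. Hence $a(v)^{[2]}\in\calW$, and the result follows.
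\end{proof}

The following remark will remove the perfectness assumption. An imperfect field is infinite. So nilpotency and condition \eqref{N}, being polynomial identities on a linear space, persist over its perfect closure. If the extension of a subspace $\calW$ of $\calS_\sigma$ equals some $\calM_{\calF,k}$, then Lemma \ref{NA}(c) shows inductively that $F_i$ is defined over $\F$ for $i\leq\max(\nu-1,k)$. If $k<\nu$, the choice of $F_\nu$ is immaterial. Thus $\calF$ can be taken over $\F$, and $\calW=\calM_{\calF,k}$.

\begin{prop}\label{spchar2}
The optimal subspaces of $\calS_\sigma$ are the spaces $\NS_{\sigma,\calF}$, of dimension $\nu^2$.
\end{prop}

\begin{proof}
We may assume that $\F$ is perfect. Lemma \ref{diag} gives the bound $\nu^2$. In case of equality, $D$ is a Lagrangian, and $\NA_\calF$ contains $x\wedge x'=(x+x')^{[2]}+x^{[2]}+x'^{[2]}$ for all $x,x'\in D$.

Suppose that $F_i\subset D$ for some $i\leq\nu-2$, and let $y\in F_{i+1}$. For $x,x'\in D$ independent modulo $F_i$, the relation $(x\wedge x')y\in F_i$ gives $\sigma(x,y)=0$. Hence $y\in D^\bot=D$. By induction $F_{\nu-1}\subset D$. So we may take $F_\nu=D$, and then $\calW=\calM_{\calF,\nu}=\NS_{\sigma,\calF}$.
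\end{proof}

\subsection{Proof of Theorem \ref{wild} for $p\neq1$}

Let $\calV$ be a nilpotent subspace of $\calG$. Denote by $\calW\subset\calS_\sigma$ and $\calY\subset\calL(W,U)$ its two projections. By \eqref{N}, $\calW$ is nilpotent and every element of $\calY$ has a totally singular range.

We claim that $\dim\calY\leq p\nu$. This is trivial for $p=0$. For $p\geq2$, take a basis $(w_1,\dots,w_p)$ of $W$ and put
$$E_i:=\{fw_i\mid f\in\calY,\ fw_1=\dots=fw_{i-1}=0\},$$
so that $\dim\calY=\sum_i\dim E_i$. Polarizing $\sigma(fw_i,fw_j)=0$ gives $\sigma(fw_i,f'w_j)=\sigma(f'w_i,fw_j)$ for all $f,f'\in\calY$. For $i<j$ we deduce that $E_i\bot E_j$, whence $\dim E_i+\dim E_j\leq2\nu$. Summing over the pairs proves the claim.

Since $\calV\subset\calW\times\calY$, Theorem \ref{tame} and Proposition \ref{spchar2} now give the required bounds. Assume that equality holds. Then $\calV=\calW\times\calY$ and $\dim\calY=p\nu$, and $\calW$ equals $\NS_{\sigma,\calF}$ or $\NA_\calF$ for some $\calF$, according to $\calG$. For $f\in\calY$, put $T_f:=S+\im f$.

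If $\calG=\calS_b$, apply \eqref{N} with $v=x^{[2]}$ for $x\in F_\nu$. We get $\sigma(x,y)^2=0$ for all $y\in T_f$, so $T_f\subset F_\nu$. By Lemma \ref{criterion}, $\calV$ is standard. This proves (a).

Now let $\calG=\calA_b$, and let $k\leq\nu-1$ be greatest such that $T_f\subset F_k^\bot$ for all $f\in\calY$. If $p=0$, then Lemma \ref{NA}(a) applied to $S$ proves (c).

Assume that $p\geq2$. Then $\F$ is infinite: over a perfect field, $b(x,x)$ is the square of a linear form in $x$, which forces $p\leq1$. By Lemma \ref{NA}(a), the image of $T_f$ in $F_k^\bot/F_k$ has dimension at most $1$ for all $f$ outside a proper subspace of $\calY$. By Zariski density this holds for all $f\in\calY$. So the image $\overline\calY$ of $\calY$ in $\calL(W,F_k^\bot/F_k)$ consists of maps of rank at most $1$, and $\dim\overline\calY\geq p(\nu-k)$. For a linear space of maps of rank at most $1$, there are classically two possibilities.
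\begin{itemize}
\item All the ranges lie in a common $1$-dimensional subspace. Then $\dim\overline\calY\leq p$, so $k=\nu-1$. After a change of $F_\nu$, we have $\calY\subset\calL(W,F_\nu)$, with equality by dimensions. By \eqref{N}, $S\subset F_\nu^\bot=F_\nu$. Hence $\calV$ is standard. For $p=2$, this is the case $k=\nu$ of (e).
\item All the maps vanish on a common hyperplane of $W$. Then $\dim\overline\calY\leq2(\nu-k)$, so $p=2$. By dimensions, $\calY=\{f: fw_1\in F_k,\ fw_2\in F_k^\bot\}$ for some basis $(w_1,w_2)$ of $W$. By \eqref{N}, $S$ is orthogonal to $F_k^\bot$, so $S\subset F_k$.
\end{itemize}
This proves (e) and (f).

\subsection{Proof of Theorem \ref{wild} for $p=1$}

Choose a non-zero vector of $W$ to identify $\calL(W,U)$ with $U$. Let $\calV$ be a linear space of pairs $(v,y)\in\calS_\sigma\times U$ that satisfy \eqref{N}, and let $\calW$ be its first projection. Then $\calV\subset\calW\times S^\bot$.

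If $\calW\subset\calA_\sigma$, Theorem \ref{tame} gives $\dim\calV\leq\nu(\nu-1)+2\nu-s$, and $\calV=\NA_\calF\times S^\bot$ in case of equality. Condition \eqref{N} with $j=1$ then shows that $S$ is stable under $\NA_\calF$. Lemma \ref{NA}(b) yields (d).

For (b) we use only condition \eqref{N}. By the remark that follows Lemma \ref{diag}, we may thus extend scalars in $(U,\sigma,S)$ and assume that $\F$ is perfect. Put
$$D:=a(\calW),\qquad k:=\dim D,\qquad Z:=\{y\in U:(0,y)\in\calV\}.$$
Let $(v,y)\in\calV$. We have $\sigma(y,vy)=\sigma(a(v),y)^2$ and $\sigma(y,v^3y)=\sigma(a(v),vy)^2$, and $v\,a(v)=\widehat v\,a(v)$. Hence \eqref{N} gives
\begin{equation}\label{orth}
\sigma\bigl(y,a(v)\bigr)=0\qquad\text{and}\qquad\sigma\bigl(y,\widehat v\,a(v)\bigr)=0.
\end{equation}
Since $y$ can be modified by any element of $Z$, both $a(v)$ and $\widehat v\,a(v)$ lie in $Z^\bot$. In particular $Z\subset D^\bot$, and Lemma \ref{diag} gives
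$$\dim\calV=\dim\calW+\dim Z\leq\nu(\nu-1)+k+(2\nu-k)=\nu(\nu+1).$$

Assume that equality holds. Then $Z=D^\bot$, whence $S\subset D$, and $\calW$ has the form given in Lemma \ref{diag}. For $w\in\NA_\calF$ and $x\in D$, taking $v=w+x^{[2]}$ shows that $wx\in Z^\bot=D$. By Lemma \ref{NA}(b), we may assume that $D=F_k$, so that $\calW=\calM_{\calF,k}$.

It remains to show that the second projection of $\calV$ lies in $F_k^\bot$. Let $(w,y)$ and $(x^{[2]},y')$ belong to $\calV$, with $w\in\NA_\calF$ and $x\in F_k$. By \eqref{orth}, both $y'$ and $y+y'$ are orthogonal to $x$. Varying $x$, we get $y\in F_k^\bot$. Next, $y+y'$ is orthogonal to $wx$, and hence so is $y'$. If $k\geq1$ and $x\notin F_{k-1}$, then $\F x+\NA_\calF\,x=F_k$, so varying $w$ gives $y'\in F_k^\bot$. These operators $x^{[2]}$ span $\calW$ together with $\NA_\calF$. Therefore $\calV\subset\calM_{\calF,k}\times F_k^\bot$, with equality by dimensions. This proves (b) and completes the proof of Theorem \ref{wild}.

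\subsection{Proof of Corollary \ref{when}}

We compare the lists with the standard spaces of Lemma \ref{criterion}. In cases (b), (d) and (e), with $k=s$ in case (d), the second projection shows that the space is standard if and only if $k=\nu$. A choice with $k<\nu$ exists exactly when $s<\nu$.

In case (c), the space is standard if $s=0$. If $s=\nu$, then $S$ includes $F_{\nu-1}$, and the space is again standard. If $0<s<\nu$, choose $\calF$ with $F_{s-1}\subset S$ and $F_s\not\subset S^\bot$. This flag satisfies the condition in (c) with $k=s-1$. By Lemma \ref{NA}(c), $\NA_\calF$ determines $F_s$. No Lagrangian includes both $F_s$ and $S$, so the space is not standard.

\begin{thebibliography}{99}

\bibitem{DKK} J.~Draisma, H.~Kraft, J.~Kuttler, Nilpotent subspaces of maximal dimension in semi-simple Lie algebras. Compos. Math. \textbf{142} (2006) 464--476.

\bibitem{G} M.~Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I). Amer. J. Math. \textbf{80} (1958) 614--622.

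\bibitem{Kato} S.~Kato, Deformations of nilpotent cones and Springer correspondences. Amer. J. Math. \textbf{133} (2011) 519--553.

\bibitem{BO} D.~Kokol Bukov\v{s}ek, M.~Omladi\v{c}, Linear spaces of symmetric nilpotent matrices. Linear Algebra Appl. \textbf{530} (2017) 384--404.

\bibitem{MOR} B.~Mathes, M.~Omladi\v{c}, H.~Radjavi, Linear spaces of nilpotent matrices. Linear Algebra Appl. \textbf{149} (1991) 215--225.

\bibitem{MR} R.~Meshulam, N.~Radwan, On linear subspaces of nilpotent elements in a Lie algebra. Linear Algebra Appl. \textbf{279} (1998) 195--199.

\bibitem{skew} C.~de Seguins Pazzis, On Gerstenhaber's theorem for spaces of nilpotent matrices over a skew field. Linear Algebra Appl. \textbf{438} (2013) 4426--4438; arXiv:1210.4951.

\bibitem{I} C.~de Seguins Pazzis, The structured Gerstenhaber problem (I). arXiv:1804.07938. Results are numbered as in the arXiv version.

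\bibitem{II} C.~de Seguins Pazzis, The structured Gerstenhaber problem (II). arXiv:1806.11355.

\bibitem{III} C.~de Seguins Pazzis, The structured Gerstenhaber problem (III). arXiv:1908.03934.

\bibitem{symp} C.~de Seguins Pazzis, Large affine spaces of symplectic forms. Preprint, 2026, arXiv:2607.14648.

\bibitem{S} V.N.~Serezhkin, Linear transformations preserving nilpotency (in Russian). Izv. Akad. Nauk BSSR, Ser. Fiz.-Mat. Nauk (1985) 46--50.

\end{thebibliography}

\end{document}
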